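\documentclass[english]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,lined]{algorithm2e}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\ve{\varepsilon}
\def\bve{\bm{\varepsilon}}
\def\bmeta{\bm{\eta}}
\def\ind{\perp\!\!\!\perp}
\def\nind{\,\not\!\perp\!\!\!\perp}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bI{\mathbf{I}}
\def\bM{\mathbf{M}}
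\def\bP{\mathbf{P}}
\def\bW{\mathbf{W}}
\def\bGamma{\bm{\Gamma}}
\def\bSigma{\bm{\Sigma}}
\def\bPi{\bm{\Pi}}
\DeclareMathOperator\an{an}
\DeclareMathOperator\de{de}
\DeclareMathOperator\iv{iv}
\DeclareMathOperator\ca{ca}
\DeclareMathOperator\en{en}
\DeclareMathOperator\var{var}

\begin{document}
\title{Necessary and Sufficient Conditions for Causal Discovery with Invalid Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Instrumental variables (IVs) can reveal a directed acyclic graph in spite of unobserved confounding, even when their targets are unknown and most of them are invalid. For a partially linear model with a known lower bound on the number of valid IVs, Zou, Li and Lin proved identification under three further assumptions: independence of the IVs, faithfulness, and relevance of certain surrogate IVs. We replace all three by a single condition that is necessary and sufficient and can be read off from the observed distribution. We also allow the primary variables to act on one another nonlinearly. Under two regularity conditions, neither of which is needed in the partially linear case, identification can fail in exactly two ways: too many invalid IVs have proportional direct effects, or the shifts produced by the IVs are all periods of an admissible function. A parallel criterion holds under faithfulness and yields the earlier theorem as a corollary. An example shows that no criterion involving only the structural functions and the law of the IVs covers all continuous models. For the partially linear model, we give a procedure that recovers the graph consistently and has asymptotically normal estimates.
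\end{abstract}

\section{Introduction}
Many scientific questions ask which of several observed variables influence which others, and by how much. The answer is commonly encoded in a directed acyclic graph (DAG) together with a set of structural equations. When the variables share unobserved causes, their joint distribution determines neither the graph nor the equations. One can proceed by restricting the confounding, as \citet{agrawal2023} and \citet{li2024} do for nonlinear models. Alternatively, one can leave the confounding unrestricted and use instrumental variables (IVs), such as genetic variants in the study of gene networks. The difficulty is then that the targets of an IV are rarely known, and that an IV with several targets is invalid.

For one treatment and one outcome in a linear model, the consequences of invalid IVs are well understood. \citet{kang2016} characterized identification given a bound on the number of invalid IVs, and \citet{guo2018} showed that the plurality rule is necessary and sufficient in their framework. \citet{mei2026} recently extended the plurality rule to several treatments. In a semiparametric model, \citet{sun2023} identified the effect from any given number of valid IVs, provided that interactions of sufficiently high order predict the treatment. In all of this work the causal direction is known.

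For an unknown graph, \citet{oates2016} used IVs with known targets, and \citet{li2023} introduced a peeling algorithm for unknown targets in the absence of confounding. \citet{chen2024} allowed confounding in a linear model, under faithfulness and the majority rule. The work closest to ours is that of \citet{zou2025}, who let the IVs act nonparametrically. Their Theorem 1 identifies the graph and the effects if the IVs are independent, a faithfulness condition holds, every primary variable has at least $\gamma\ge1$ valid IVs, and surrogate IVs of the type of \citet{sun2023} are relevant. They list dependent IVs and nonlinear effects among the primary variables as open directions. \citet{zou2026} later dispensed with valid IVs by assuming heteroscedastic errors; that result does not apply when the errors are independent of the IVs. The last three papers give sufficient conditions, and in each the primary variables act linearly on one another.

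Here we determine exactly when the graph and the effects are identifiable from lower bounds on the numbers of valid IVs. Our main result, Theorem \ref{thm:main}, allows an arbitrary joint law of the IVs, nonlinear effects among the primary variables, and a different bound for each variable. It assumes neither the faithfulness condition nor the relevance of surrogate IVs. In the partially linear model it needs no hypothesis beyond the bounds (Theorem \ref{thm:linear}). If faithfulness is imposed, there is again an exact criterion (Theorem \ref{thm:faithful}), from which the theorem of \citet{zou2025} follows. In the nonlinear case Theorem \ref{thm:main} excludes certain periodic effects, and Theorem \ref{thm:counter} shows that some such exclusion is unavoidable.

Several ingredients have precedents. Our counting condition is a version for graphs of the conditions of \citet{kang2016} and \citet{guo2018}. Lemma \ref{lem:rigid} is an elementary form of the uniqueness of the Knothe--Rosenblatt map \citep{bogachev2005}. Iterating the shifts produced by a discrete IV is the idea behind \citet{dhaultfoeuille2015} and \citet{torgovitsky2015}, who assume a known causal order and a valid IV. The main new step is to show that the counting condition itself forces observationally equivalent models to share a causal order (Proposition \ref{prop:order}).

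Section \ref{sec:model} sets up the model, and Section \ref{sec:ident} contains the identification results. Section \ref{sec:method} treats estimation in the partially linear model, and Section \ref{sec:disc} discusses what remains open. The proofs are collected in the Appendix.

We write $[p]=\{1,\dots,p\}$, $e_k$ for the $k$th unit vector, and $\bI_p$ for the identity matrix. For a vector $u$ and an index set $\alpha$, the subvectors inside and outside $\alpha$ are $u_\alpha$ and $u_{-\alpha}$. The line spanned by $w\ne0$ is $\R w$. A vector $d$ is a period of a function $h$ if $h(u+d)=h(u)$ for all $u$. An order means a strict partial order on $[p]$; topological orders are total. The sample mean is denoted by $\hat\E_n$.

\section{Causal graphical model}\label{sec:model}
Let $\bY=(Y_1,\dots,Y_p)^\top$ be the primary variables and $\bX=(X_1,\dots,X_q)^\top$ the secondary variables, which serve as IVs. Fix a class $\cF$ of continuous real functions on Euclidean spaces that contains the affine functions and is closed under composition. Examples are the affine functions, the polynomials, the continuous semialgebraic functions (which include splines with finitely many knots and ReLU networks), and all continuous functions. We study the structural equation model
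\begin{equation}\label{eq:sem}
Y_j=f_j(\bY)+g_j(\bX)+\ve_j,\quad j=1,\dots,p,\qquad \bve=(\ve_1,\dots,\ve_p)^\top\ind\bX,
\end{equation}
where $f_j\in\cF$, $f_j(0)=0$, and $g_j$ is measurable. Unobserved confounders are represented by arbitrary dependence among the errors, and the law of $\bX$ is unrestricted. With $f=(f_1,\dots,f_p)^\top$, $g=(g_1,\dots,g_p)^\top$ and $F(y)=y-f(y)$, the model reads $F(\bY)=g(\bX)+\bve$. The affine class gives the partially linear model of \citet{zou2025},
\begin{equation}\label{eq:plm}
\bY=\bB^\top\bY+g(\bX)+\bve,\qquad\bB=(\beta_{kj})_{p\times p}.
\end{equation}

The causal graph $G$ has an edge $Y_k\to Y_j$ if $f_j$ depends on $y_k$. The set $\mathcal E$ of these edges is required to be acyclic. Let $\an_G(k)$ and $\de_G(k)$ index the ancestors and descendants of $Y_k$, both excluding $k$, and put $\overline{\de}_G(k)=\de_G(k)\cup\{k\}$. A leaf is a variable without descendants. A parent $Y_k$ of $Y_j$ is unmediated if no other directed path leads from $Y_k$ to $Y_j$.

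To define the edges leaving $X_\ell$, let $\bX^{(\ell)}$ be obtained from $\bX$ by redrawing $X_\ell$ from its conditional law given $\bX_{-\ell}$, and set
\[
\Delta_\ell g=g(\bX^{(\ell)})-g(\bX).
\]
We say that $X_\ell$ intervenes on $Y_j$ if $\Delta_\ell g_j$ is not almost surely zero, that is, if $g_j(\bX)$ is not a function of $\bX_{-\ell}$. When the law of $\bX$ has the same null sets as a product measure, $g_j(\bX)$ is a function of the variables intervening on $Y_j$, so this is the usual notion. For other laws it counts the effects that are visible when the other IVs are held fixed. The first two terms below are those of \citet{chen2024}.

\begin{definition}[Valid, candidate and entering IVs]
Let $X_\ell$ intervene on $Y_k$. It is a valid IV for $Y_k$ if it intervenes on no other primary variable, and a candidate IV for $Y_k$ if its other targets are all descendants of $Y_k$. It enters at $Y_k$ if it intervenes on no ancestor of $Y_k$. The corresponding index sets are $\iv_G(k)\subseteq\ca_G(k)\subseteq\en_G(k)$.
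\end{definition}

The next two definitions describe the two obstacles to identification.

\begin{definition}[Aligned IVs]
For $w\in\R^p\setminus\{0\}$, let $J(w)$ be the set of $\ell$ such that $\Delta_\ell g$ lies in $\R w$ almost surely and is not almost surely zero.
\end{definition}

Thus $J(e_k)=\iv_G(k)$. If $w$ has at least two nonzero entries, then $J(w)$ is a group of invalid IVs whose direct effects on the primary variables are always in the proportions given by $w$.

\begin{definition}[Resonance]
A set $\alpha\subseteq[p]$ is resonant if there is a nonconstant $h\in\cF$ on $\R^\alpha$ such that the random function $h(g_\alpha(\bX)+\cdot)$ is almost surely equal to a fixed function.
\end{definition}

The empty set is not resonant, and supersets of resonant sets are resonant.

\begin{example}
Let $\cF$ contain all continuous functions, and let $Y_1=X_1+\ve_1$ and $Y_2=f_2(Y_1)+\ve_2$ with $X_1\in\{0,1\}$. Then $\{1\}$ is resonant. Adding $\sin(2\pi y_1)$ to $f_2$ and subtracting $\sin(2\pi\ve_1)$ from $\ve_2$ leaves the data unchanged, although $X_1$ is valid.
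\end{example}

Call $\cF$ aperiodic if its only periodic functions of one variable are the constants. The affine, polynomial and semialgebraic classes are aperiodic. Resonance is easy to decide for all the classes listed above.

\begin{proposition}\label{prop:res}
\begin{enumerate}[label=(\roman*)]
\item If $\cF$ is aperiodic and $\iv_G(k)\ne\emptyset$ for all $k\in\alpha$, then $\alpha$ is not resonant.
\item If $\alpha$ is resonant, then $\xi^\top g_\alpha(\bX)\in c+\Z$ almost surely for some $\xi\ne0$ and $c\in\R$. The converse holds if $\cF$ contains the cosine.
\end{enumerate}
\end{proposition}

\section{Identification of the causal graph and effects}\label{sec:ident}
The prior knowledge available to the analyst is a list of integers $\gamma_1,\dots,\gamma_p\ge0$ for which the following holds.

\begin{assumption}\label{as:valid}
$|\iv_G(k)|\ge\gamma_k$ for all $k\in[p]$.
\end{assumption}

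A \emph{competitor} is any acyclic model $(\tilde f,\tilde g,\tilde\bve)$ of the form \eqref{eq:sem}, with the same class $\cF$, that satisfies Assumption \ref{as:valid} and generates the same law of $(\bX,\bY)$. A tilde marks the objects belonging to a competitor. We call $f$ \emph{identifiable} if $\tilde f=f$ for every competitor. The next two assumptions concern only the true model.

\begin{assumption}\label{as:support}
If $h\in\cF$ and $h(\bve)=0$ almost surely, then $h$ is identically zero.
\end{assumption}

This holds for every class if $\bve$ has support $\R^p$, and for polynomials if $\bve$ has a density. Some such condition is needed, since a bounded $\bY$ carries no information about a continuous $f$ far from the origin.

\begin{assumption}\label{as:period}
If $Y_k\to Y_j$ and $\ell\in\iv_G(k)$, then with positive probability $\Delta_\ell g$ is not a period of $f_j$.
\end{assumption}

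Assumption \ref{as:period} can fail only if some $f_j$ is exactly periodic in one of its parents and a valid IV moves that parent by whole periods only. It is automatic for aperiodic classes.

Let $\cW_k=\{w\in\R^p:w_k=1,\ w_i=0\text{ for all }i\in\an_G(k)\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:valid}--\ref{as:period} hold. Then $f$ is identifiable if and only if
\begin{enumerate}[label=(\alph*)]
\item $|J(w)|<\gamma_k$ for all $k\in[p]$ and all $w\in\cW_k\setminus\{e_k\}$; and
\item there is no leaf $Y_j$ for which $[p]\setminus\{j\}$ is resonant.
\end{enumerate}
In that case the whole graph $G$ is identifiable, and so is $g(\bX)$ up to an additive constant.
\end{theorem}

Condition (a) forces $\gamma_k\ge1$ unless all other primary variables are ancestors of $Y_k$. It places no limit on the proportion of invalid IVs. For instance, if $g(x)=\sum_\ell\theta_\ell x_\ell$, then two invalid IVs are aligned only when their vectors $\theta_\ell$ are parallel. Hence, for any given targets, (a) holds with $\gamma_k\equiv2$ for Lebesgue almost all effect sizes. If the effect $\Delta_\ell g$ of no invalid IV is confined to a line, then $\gamma_k\equiv1$ suffices.

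In the partially linear model the criterion is explicit in the observed law. When $\bY$ has finite variance, define
\begin{equation}\label{eq:gamma}
m(\bX)=\E(\bY\mid\bX),\quad r_\ell(\bX_{-\ell})=\E(\bY\mid\bX_{-\ell}),\quad \bZ_\ell=m(\bX)-r_\ell(\bX_{-\ell}),\quad\bGamma_\ell=\E(\bZ_\ell\bZ_\ell^\top).
\end{equation}
The \emph{multiplicity} of a line in $\R^p$ is the number of $\ell$ for which it equals the column space of $\bGamma_\ell$.

\begin{theorem}\label{thm:linear}
Consider model \eqref{eq:plm} with $\bY$ of finite variance, and suppose only that Assumption \ref{as:valid} holds.
\begin{enumerate}[label=(\roman*)]
\item $\bB$ is identifiable if and only if condition (a) holds.
\item An acyclic matrix $\tilde\bB$ belongs to a competitor if and only if, for each $k$, the $k$th column of $(\bI_p-\tilde\bB^\top)^{-1}$ spans a line of multiplicity at least $\gamma_k$.
\item If $\gamma_k\equiv\gamma\ge1$, then $\bB$ is identifiable if and only if exactly $p$ lines have multiplicity at least $\gamma$.
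\end{enumerate}
These statements remain true if $\bve\ind\bX$ is replaced by $\E(\bve\mid\bX)=0$ in the model and its competitors.
\end{theorem}

\begin{example}\label{ex:gain}
Let $r\ge4$, let $\bX\in\R^{r+2}$ be Gaussian with nonsingular covariance, and let
\[
Y_1=\sum_{\ell=1}^rX_\ell+\ve_1,\qquad Y_2=\beta Y_1+\sum_{\ell=3}^rc_\ell X_\ell+X_{r+1}+X_{r+2}+\ve_2,
\]
where $\beta\ne0$ and the $c_\ell$ are distinct and nonzero. Condition (a) holds with $\gamma_1=\gamma_2=2$. Only two of the $r$ candidate IVs for $Y_1$ are valid, the IVs may be correlated, and the unfaithful choice $c_3=-\beta$ is allowed. Even for independent IVs, the surrogate IVs of \citet{zou2025} are uncorrelated with $Y_1$, because $g_1$ is additive. If $\bve$ has a density, the model remains identifiable within the polynomial class when $\beta Y_1$ is replaced by any polynomial in $Y_1$ without constant term.
\end{example}

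The proof of Theorem \ref{thm:main} has two steps, which are described in Sections \ref{sec:order} and \ref{sec:effects}.

\subsection{Identification of a causal order}\label{sec:order}
\begin{definition}[Shear]
A map $T:\R^p\to\R^p$ is a shear for an order $\prec$ if, for each $j$, the function $T_j(y)-y_j$ belongs to $\cF$ and depends only on $(y_i:i\prec j)$.
\end{definition}

The shears for a given order form a group under composition, as one sees by solving $T(y)=u$ one coordinate at a time. Translations are shears for every order, and $F$ is a shear for every order that contains the edges of $\mathcal E$.

The shear $y\mapsto F^{-1}\{F(y)+g(x')-g(x)\}$ carries the law of $\bY$ given $\bX=x$ to its law given $\bX=x'$. A competitor supplies a second map with this property, and the two coincide if they are shears for a common order. The two models need not share an order at the outset. However, a valid IV of the competitor leaves all earlier variables fixed and translates its target, so its map is a shear however those variables are arranged. This lets us compare the models one variable at a time, starting from the last.

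\begin{proposition}\label{prop:order}
Suppose that Assumptions \ref{as:valid}--\ref{as:period} and condition (a) hold. Then every topological order of a competitor is a topological order of $G$.
\end{proposition}

\subsection{Identification of causal effects}\label{sec:effects}
For an order $\prec$, let $\cW_k(\prec)$ be the set of $w$ such that $w_k=1$ and $w_i=0$ unless $i=k$ or $k\prec i$. The next result solves the identification problem when an order is known.

\begin{proposition}\label{prop:effects}
Suppose that Assumptions \ref{as:valid} and \ref{as:support} hold and that $F$ is a shear for $\prec$. Then $\tilde f=f$ for all competitors whose $\tilde F$ is a shear for $\prec$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $|J(w)|<\gamma_k$ for all $k$ and all $w\in\cW_k(\prec)\setminus\{e_k\}$; and
\item none of the sets $\{i:i\prec j\}$, $j\in[p]$, is resonant.
\end{enumerate}
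Under (i) alone, $\tilde g(\bX)-g(\bX)$ is almost surely constant for all these competitors.
\end{proposition}

For aperiodic classes we can also describe all competing effects when identification fails.

\begin{proposition}\label{prop:set}
Suppose that $\cF$ is aperiodic and that Assumptions \ref{as:valid} and \ref{as:support} hold with all $\gamma_k\ge1$. A map $\tilde F$ belongs to a competitor if and only if it is a shear for some order and equals $\bW^{-1}F$ for an invertible matrix $\bW$ with $|J(\bW e_k)|\ge\gamma_k$ for all $k$. There are finitely many such maps.
\end{proposition}

\subsection{Identification under faithfulness}
\citet{chen2024} and \citet{zou2025} impose faithfulness on the competitors as well as on the true model. This shrinks the set of competitors, so the exact criterion becomes weaker. We use the following mild form of their assumption.

\begin{assumption}\label{as:faith}
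If $\ell\in\en_G(k)$ and $Y_k$ is an unmediated parent of $Y_j$, then $X_\ell\nind Y_j\mid\bX_{-\ell}$.
\end{assumption}

Let $\cW_k^+$ be the set of $w\in\cW_k$ that vanish outside $\overline{\de}_G(k)$. For such $w$ we have $J(w)\subseteq\ca_G(k)$.

\begin{theorem}\label{thm:faithful}
Suppose that Assumptions \ref{as:valid}, \ref{as:support} and \ref{as:faith} hold with all $\gamma_k\ge1$, and admit only competitors satisfying Assumption \ref{as:faith}. Then the ancestral relations and the candidate IV sets are identifiable. Moreover, $f$ is identifiable if and only if
\begin{enumerate}[label=(\alph*$'$)]
\item $|J(w)|<\gamma_k$ for all $k\in[p]$ and all $w\in\cW_k^+\setminus\{e_k\}$; and
\item none of the sets $\an_G(j)$, $j\in[p]$, is resonant.
\end{enumerate}
In model \eqref{eq:plm}, Assumption \ref{as:support} is not needed and (b$'$) always holds.
\end{theorem}

The majority rule gives (a$'$) with $\gamma_k=\lfloor|\ca_G(k)|/2\rfloor+1$. The assumptions of \citet{zou2025} also give (a$'$). We read them as their proofs do: independence is joint, and an edge $X_\ell\to Y_j$ means that $g_j$ actually depends on $X_\ell$.

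\begin{corollary}\label{cor:zou}
Consider model \eqref{eq:plm} with $\bY$ of finite variance and $X_1,\dots,X_q$ independent. Suppose that Assumption \ref{as:valid} holds with $\gamma_k\equiv\gamma\ge1$, and that
\begin{enumerate}[label=(\roman*)]
\item $X_\ell\nind Y_j$ if an unmediated parent of $Y_j$ is a target of $X_\ell$;
\item for each non-leaf $Y_k$ there is a square-integrable function $z$ of $\bX_{\ca_G(k)}$ such that $\E(zY_k)\ne0$ and $\E(z\mid\bX_{\ca_G(k)\setminus\alpha})=0$ for all $\alpha\subseteq\ca_G(k)$ with $|\alpha|\ge\gamma$.
\end{enumerate}
Then Assumption \ref{as:faith} and condition (a$'$) hold. In particular, two such models with the same law have the same $\bB$, which is Theorem 1 of \citet{zou2025}.
\end{corollary}

Example \ref{ex:gain}, with all $c_\ell\ne-\beta$, shows that Theorem \ref{thm:faithful} is strictly stronger even for independent IVs and linear effects.

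\subsection{The role of Assumption \ref{as:period}}
One might hope that Theorem \ref{thm:main} holds without Assumption \ref{as:period}, perhaps after a third condition is added to (a) and (b). This is not so.

\begin{theorem}\label{thm:counter}
Let $\cF$ be the class of all continuous functions, $p=2$ and $\gamma_1=\gamma_2=2$. There are $f$, $g$ and a law of $\bX$ that satisfy Assumption \ref{as:valid} and conditions (a) and (b), with $Y_1\to Y_2$, and there are two error densities with support $\R^2$, such that $f$ is identifiable under the first density, while under the second there is a competitor with $Y_2\to Y_1$.
\end{theorem}

Thus, once Assumption \ref{as:period} is dropped, identifiability is no longer determined by $f$, $g$ and the law of $\bX$, even among errors with full support.

\section{Methodology and theory}\label{sec:method}
We now turn to estimation in model \eqref{eq:plm}, with $p$ and $q$ fixed and all $\gamma_k\ge1$. Let $a_k$ be the $k$th column of $\bA=(\bI_p-\bB^\top)^{-1}$. It lists the total effects of $Y_k$, and it spans the column space of $\bGamma_\ell$ exactly when $\ell\in\iv_G(k)$.

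\subsection{Estimation of the valid IV sets and causal effects}
Split a random sample of size $n$ into two halves. Fit the regressions $m$ and $r_\ell$ of \eqref{eq:gamma} on each half and evaluate them on the other, following \citet{robinson1988} and \citet{chernozhukov2018}. Put
\[
\hat\bGamma_\ell=\hat\E_n\{(\bY-\hat r_\ell)(\hat m-\hat r_\ell)^\top\}.
\]
For a square matrix $\bSigma$, let $\kappa(\bSigma)=\max_{j,k}|\Sigma_{jj}\Sigma_{kk}-\Sigma_{jk}\Sigma_{kj}|$. A positive semidefinite matrix has rank at most one if and only if $\kappa$ vanishes. Algorithm \ref{alg} uses this fact to group aligned IVs, and then peels the graph as in \citet{li2023}.

\begin{algorithm}[ht]
\KwIn{Matrices $\hat\bGamma_1,\dots,\hat\bGamma_q$, bounds $\gamma_1,\dots,\gamma_p$, threshold $\tau$}
\KwOut{Estimates of the valid IV sets, $\bB$ and $\mathcal E$}
$\hat S_\ell\gets\{j:(\hat\bGamma_\ell)_{jj}>\tau\}$ for all $\ell$\;
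$\hat C_\ell\gets\{\ell':\hat S_{\ell'}\ne\emptyset,\ \kappa(\hat\bGamma_\ell+\hat\bGamma_{\ell'})\le\tau\}$ for all $\ell$, and $D\gets\emptyset$\;
\While{$D\ne[p]$}{
Call $(\ell,k)$ eligible if $\hat S_\ell\setminus D=\{k\}$ and $|\hat C_\ell|\ge\gamma_k$; report failure if no pair is eligible\;
Choose an eligible pair for which $R=\{k\}\cup\bigcup_{j\in\hat S_\ell\cap D}R_j$ has the fewest elements\;
$R_k\gets R$, $\widehat{\iv}(k)\gets\hat C_\ell$, $\hat\bSigma_k\gets\sum_{\ell'\in\hat C_\ell}\hat\bGamma_{\ell'}$, $D\gets D\cup\{k\}$\;
$\hat a_k\gets\hat\bSigma_ke_k/(\hat\bSigma_k)_{kk}$, with the entries outside $R_k$ set to zero\;
}
$\hat\bA\gets(\hat a_1,\dots,\hat a_p)$, $\hat\bB\gets(\bI_p-\hat\bA^{-1})^\top$, $\hat{\mathcal E}\gets\{(k,j):|\hat\beta_{kj}|>\tau\}$\;
\caption{Peeling with aligned IVs}\label{alg}
\end{algorithm}

\subsection{Theoretical guarantees}
The algorithm works under either identification criterion and need not be told which one holds. Let $\bmeta=\bY-m(\bX)$, let $\bPi_k$ be the projection onto the coordinates in $\overline{\de}_G(k)$, and put $\bP_k=\bPi_k-a_ke_k^\top$. Let $\bm\Psi$ be the random matrix whose $k$th column is
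\[
\frac{\sum_{\ell\in\iv_G(k)}Z_{\ell k}}{\sum_{\ell\in\iv_G(k)}(\bGamma_\ell)_{kk}}\,\bP_k\bmeta,
\]
where $Z_{\ell k}$ is the $k$th entry of $\bZ_\ell$.

\begin{theorem}[Consistency and asymptotic normality]\label{thm:est}
Consider model \eqref{eq:plm} with $\E\|\bY\|^4<\infty$. Suppose that Assumption \ref{as:valid} holds with all $\gamma_k\ge1$, and that either (a) holds or both Assumption \ref{as:faith} and (a$'$) hold. Suppose that the errors of the fitted regressions are $o_P(n^{-1/4})$ in $L_2$ and $o_P(1)$ in $L_4$ under the law of $\bX$, and take $\tau=n^{-1/4}$. Then, with probability tending to one, $\hat{\mathcal E}=\mathcal E$ and $\widehat{\iv}(k)=\iv_G(k)$ for all $k$. Furthermore,
\[
\sqrt n(\hat\bB-\bB)^\top=\sqrt n\,\hat\E_n(\bA^{-1}\bm\Psi\bA^{-1})+o_P(1),
\]
which converges in distribution to a centered Gaussian matrix.
\end{theorem}

For genotype data, or any other $\bX$ with finite support, cell means satisfy the conditions on the fitted regressions.

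\section{Discussion}\label{sec:disc}
Given lower bounds on the numbers of valid IVs, the identification problem for the partially linear model is settled by Theorems \ref{thm:linear} and \ref{thm:faithful}. For nonlinear effects it is settled under Assumption \ref{as:support} together with either Assumption \ref{as:period} or faithfulness. We have not characterized the error laws that destroy identification in the periodic models of Theorem \ref{thm:counter}. Our estimation theory is narrower than our identification theory: it covers the partially linear model in fixed dimension, it is not uniform over nearly aligned IVs, and we have not studied it numerically. Estimating a nonlinear $f$, and allowing interactions between the primary variables and the IVs, are natural next problems.

\appendix
\section{Technical proofs}

\subsection{Three lemmas}
Fix a competitor. There is a set $\cX$ with $\mathbb P(\bX\in\cX)=1$ such that, for each $x\in\cX$, the vectors $F^{-1}\{g(x)+\bve\}$ and $\tilde F^{-1}\{\tilde g(x)+\tilde\bve\}$ have the same law $\mu_x$. Since $\bX^{(\ell)}$ has the law of $\bX$, it also lies in $\cX$ almost surely. For $c\in\R^p$, define
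\[
T_c(y)=F^{-1}\{F(y)+c\},\quad\tilde T_c(y)=\tilde F^{-1}\{\tilde F(y)+c\},\quad H=\tilde F\circ F^{-1},\quad K=H^{-1}.
\]
Note that $H(0)=0$. For a pair $x,x'\in\cX$ we always write $d=g(x')-g(x)$ and $\tilde d=\tilde g(x')-\tilde g(x)$. Both $T_d$ and $\tilde T_{\tilde d}$ carry $\mu_x$ to $\mu_{x'}$. The identity $T_d=\tilde T_{\tilde d}$ is equivalent to each of
\begin{equation}\label{eq:equiv}
H(u+d)=H(u)+\tilde d\ \text{ for all }u,\qquad K(v+\tilde d)=K(v)+d\ \text{ for all }v.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $x,x'\in\cX$. If Assumption \ref{as:support} holds and $T_d$ and $\tilde T_{\tilde d}$ are shears for a common order, then $T_d=\tilde T_{\tilde d}$. In model \eqref{eq:plm} this identity always holds.
\end{lemma}

\begin{proof}
The shear $S=\tilde T_{\tilde d}^{-1}\circ T_d$ preserves $\mu_x$. Write $S_j(y)=y_j+s_j(y)$, and suppose inductively that $s_i\equiv0$ for all $i\prec j$. Then $s_j\circ S=s_j$. The bounded function $\operatorname{sign}\{s_j(y)\}\arctan y_j$ has the same $\mu_x$-integral before and after composition with $S$, so
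\[
\int\operatorname{sign}\{s_j(y)\}\bigl[\arctan\{y_j+s_j(y)\}-\arctan y_j\bigr]\,\mu_x(dy)=0.
\]
The integrand is nonnegative, and positive where $s_j\ne0$. Hence the function $s_j\circ F^{-1}\{g(x)+\cdot\}$, which lies in $\cF$, vanishes at $\bve$ almost surely. Assumption \ref{as:support} gives $s_j\equiv0$, and so $S$ is the identity. In model \eqref{eq:plm}, $S$ is a translation, and no nonzero translation preserves a probability measure.
\end{proof}

Assumption \ref{as:support} is used below only through Lemma \ref{lem:rigid}.

\begin{lemma}\label{lem:slope}
Suppose that $\iv_{\tilde G}(k)\ne\emptyset$ and that, for each $\ell\in\iv_{\tilde G}(k)$, \eqref{eq:equiv} holds almost surely for the pair $(\bX,\bX^{(\ell)})$. Then there is $w\ne0$ such that $\Delta_\ell g=(\Delta_\ell\tilde g_k)w$ almost surely for all these $\ell$. In particular, $\iv_{\tilde G}(k)\subseteq J(w)$.
\end{lemma}

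\begin{proof}
For such pairs $\tilde d=\delta e_k$ with $\delta=\Delta_\ell\tilde g_k$, and $K(v+\delta e_k)=K(v)+d$ for all $v$. As $K$ is injective, $d=0$ if and only if $\delta=0$. If $\delta\ne0$, the function $t\mapsto K(te_k)-td/\delta$ is continuous and periodic, hence bounded. Therefore $d/\delta=\lim_{t\to\infty}K(te_k)/t$, which depends neither on the pair nor on $\ell$. Take $w$ to be this limit.
\end{proof}

The sets $S_\ell=\{j:X_\ell\nind Y_j\mid\bX_{-\ell}\}$ are determined by the observed law.

\begin{lemma}\label{lem:min}
In any model \eqref{eq:sem}, the set $S_\ell$ and the set of targets of $X_\ell$ have the same minimal elements in the ancestral order. Hence $\ell\in\en_G(k)$ if and only if $k$ is minimal in $S_\ell$, and $\ell\in\ca_G(k)$ if and only if $k\in S_\ell\subseteq\overline{\de}_G(k)$.
\end{lemma}

\begin{proof}
We have $j\notin S_\ell$ if and only if the conditional laws of $Y_j$ at $\bX$ and at $\bX^{(\ell)}$ agree almost surely. Now $Y_j-g_j(\bX)$ is a function of $\bve$ and $g_{\an_G(j)}(\bX)$. If no ancestor of $Y_j$ is a target of $X_\ell$, the two laws therefore differ by the translation $\Delta_\ell g_j$, and $j\in S_\ell$ if and only if $Y_j$ is a target. Thus every minimal target lies in $S_\ell$, and every element of $S_\ell$ is a target or a descendant of one. The claims follow.
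\end{proof}

\subsection{Proof of Proposition \ref{prop:res}}
\begin{proof}
Suppose that $\alpha$ is resonant through $h$. Then $g_\alpha(x')-g_\alpha(x)$ is a period of $h$ for all $x,x'$ in a set of probability one.

In case (i), the valid IVs give $h$ a nonzero period along each coordinate axis. The restriction of $h$ to any line parallel to an axis is then a periodic member of $\cF$, and so is constant. Hence $h$ is constant, a contradiction.

For (ii), the periods of $h$ form a proper closed subgroup of $\R^\alpha$. In suitable linear coordinates, every closed subgroup of a Euclidean space is $\R^s\times\Z^t\times\{0\}$ \citep[Chapter VII, \S1]{bourbaki1966}, and here $s<|\alpha|$. The last coordinate is therefore a nonzero linear form that is an integer on all periods, which gives $\xi$. For the converse take $h(u)=\cos(2\pi\xi^\top u)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:order}}
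\begin{proof}
Relabel the variables so that the given topological order of $\tilde G$ is $1,\dots,p$. We show by downward induction on $k$ that all children of $k$ in $G$ exceed $k$. Assume this for all indices larger than $k$. If $\gamma_k=0$, then (a) forces $\cW_k=\{e_k\}$. All other variables are then ancestors of $Y_k$, which therefore has no children.

Let $\gamma_k\ge1$. By the induction hypothesis, $F_1,\dots,F_k$ depend only on $y_1,\dots,y_k$, and $\an_G(k)\subseteq[k-1]$. Let $\prec$ list $[k]$ in an order compatible with $G$, followed by $k+1,\dots,p$. This is a topological order of $G$, so every $T_d$ is a shear for $\prec$.

Take $\ell\in\iv_{\tilde G}(k)$ and a realization $(x,x')$ of $(\bX,\bX^{(\ell)})$. Almost surely $\tilde d=\delta e_k$ for a scalar $\delta$. The map $\tilde T_{\tilde d}$ fixes $y_1,\dots,y_{k-1}$, adds $\delta$ to $y_k$, and adds a function of $y_1,\dots,y_{i-1}$ to $y_i$ for $i>k$. It is therefore a shear for $\prec$ as well, and $T_d=\tilde T_{\tilde d}$ by Lemma \ref{lem:rigid}. Lemma \ref{lem:slope} gives a vector $w$ with $d=\delta w$ and $|J(w)|\ge\gamma_k$. The first $k$ coordinates of the identity $F\circ\tilde T_{\tilde d}=F+d$ read
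\begin{equation}\label{eq:first}
F_i(y+\delta e_k)=F_i(y)+\delta w_i,\qquad i\le k,\quad y\in\R^p.
\end{equation}
With positive probability $\delta\ne0$. Since $f_i$ does not depend on $y_k$ when $i=k$ or $i\in\an_G(k)$, equation \eqref{eq:first} shows that $w\in\cW_k$. By (a), $w=e_k$.

It follows that $\ell\in\iv_G(k)$ and, by \eqref{eq:first}, that $\Delta_\ell g=\delta e_k$ is almost surely a period of $f_i$ for every $i<k$. By Assumption \ref{as:period}, no $i<k$ is a child of $k$ in $G$. This completes the induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:effects}}
\begin{proof}
\emph{Sufficiency.} Assume (i), and let $\tilde F$ be a shear for $\prec$. Then so are $H$ and $K$, and \eqref{eq:equiv} holds for all $x,x'\in\cX$ by Lemma \ref{lem:rigid}. Put $\psi(u)=H(u)-u$, so that $\psi_j\in\cF$ depends only on $(u_i:i\prec j)$ and
\begin{equation}\label{eq:psi}
\psi(u+d)=\psi(u)+\tilde d-d.
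\end{equation}

We claim that $\psi$ has a nonzero period along each axis. If $k$ is maximal for $\prec$, then $\psi$ does not depend on $u_k$. Otherwise $\cW_k(\prec)\ne\{e_k\}$, so $\gamma_k\ge1$ by (i). Lemma \ref{lem:slope} gives $w$ with $|J(w)|\ge\gamma_k$ and $K(\cdot+\delta e_k)=K+\delta w$ for some $\delta\ne0$. Because $K$ is a shear, $w\in\cW_k(\prec)$. Hence $w=e_k$ by (i), and $\delta e_k$ is a period of $\psi$. This proves the claim.

Being continuous, $\psi$ is therefore bounded. Iterating \eqref{eq:psi} now gives $\tilde d=d$ for all $x,x'\in\cX$. Thus $\tilde g-g$ is constant on $\cX$, and $\psi_j(g(x)+\cdot)$ is the same function for all $x\in\cX$. Under (ii), each $\psi_j$ is constant. Since $\psi(0)=0$, we obtain $\tilde F=F$.

\emph{Necessity.} Suppose that (i) fails for $k$ and $w$. The matrix $\bM=\bI_p-(w-e_k)e_k^\top$ is a shear for $\prec$ other than the identity, with $\bM w=e_k$ and $\bM e_i=e_i$ for $i\ne k$. Set
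\[
\tilde F=\bM F,\qquad\tilde g=\bM g,\qquad\tilde\bve=\bM\bve.
\]
This model generates the same $(\bX,\bY)$, and $\tilde F\ne F$ is a shear for $\prec$ that fixes the origin. Its valid IV sets are $\iv_{\tilde G}(k)=J(w)$ and $\iv_{\tilde G}(i)=\iv_G(i)$ for $i\ne k$, so it is a competitor.

Suppose instead that $\alpha=\{i:i\prec j\}$ is resonant, with $h(g_\alpha(\bX)+\cdot)=h_0$ almost surely. We may assume $h(0)=0$. Set
\[
\tilde F_j=F_j+h\circ F_\alpha,\qquad\tilde\ve_j=\ve_j+h_0(\bve_\alpha),
\]
and leave $g$ and the other coordinates unchanged. Since $h\{F_\alpha(\bY)\}=h_0(\bve_\alpha)$ almost surely, this model generates the same $(\bX,\bY)$. It has the same valid IV sets, and $\tilde F\ne F$ is a shear for $\prec$ that fixes the origin.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Assume (a) and (b), and let $\prec$ be a topological order of a competitor. By Proposition \ref{prop:order}, it is a topological order of $G$. Hence $\cW_k(\prec)\subseteq\cW_k$, and (a) gives condition (i) of Proposition \ref{prop:effects}. The last element $j_0$ of $\prec$ is a leaf of $G$, and each set $\{i:i\prec j\}$ is contained in $[p]\setminus\{j_0\}$, so (b) gives condition (ii). Thus $\tilde f=f$ and $\tilde g(\bX)-g(\bX)$ is constant, whence $\tilde G=G$.

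If (a) fails at $k$, choose a topological order of $G$ in which the predecessors of $k$ are exactly its ancestors. Then $\cW_k(\prec)=\cW_k$, and condition (i) fails. If (b) fails at the leaf $Y_j$, choose a topological order ending with $j$, for which condition (ii) fails. In both cases Proposition \ref{prop:effects} gives a competitor with $\tilde f\ne f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
\begin{proof}
We treat both versions of the error assumption together, and center the errors by moving their means into $g$. Let $\bA=(\bI_p-\bB^\top)^{-1}$, so that $m=\bA g$. Since $2\bGamma_\ell=\E\{(\Delta_\ell m)(\Delta_\ell m)^\top\}$, the column space of $\bGamma_\ell$ is the smallest subspace that contains $\Delta_\ell m$ almost surely. Hence the line $\R\bA w$ has multiplicity $|J(w)|$.

For any acyclic $\tilde\bB$, put $\tilde\bA=(\bI_p-\tilde\bB^\top)^{-1}$. Exactly one model with this coefficient matrix and centered errors generates the observed law, namely the one with $\tilde g=\tilde\bA^{-1}m$ and $\tilde\bve=\tilde\bA^{-1}\bA\bve$. In it, $X_\ell$ is valid for $Y_k$ if and only if $\bGamma_\ell$ has column space $\R\tilde\bA e_k$. This proves (ii).

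It also shows that, for $x,x'$ in a set of probability one, $T_d$ and $\tilde T_{\tilde d}$ are both the translation by $m(x')-m(x)$. So the conclusion of Lemma \ref{lem:rigid} holds under either error assumption, and it is the only consequence of observational equivalence used in the sufficiency part of Theorem \ref{thm:main}. Assumption \ref{as:period} holds because the affine class is aperiodic. Next, (a) implies (b): if $Y_j$ is a leaf and $k\ne j$, then $j\notin\an_G(k)$, so $\gamma_k\ge1$ by (a), and Proposition \ref{prop:res}(i) applies. Thus (a) is sufficient. It is necessary because the competitor $(\bM F,\bM g,\bM\bve)$ constructed above inherits either error assumption. This proves (i).

For (iii), the $p$ coordinate axes satisfy $|J(e_k)|\ge\gamma$. Every other line is spanned by an element of some $\cW_k\setminus\{e_k\}$, obtained by scaling the first nonzero coordinate in a topological order to one. Conversely, no such element spans a coordinate axis. Hence (a) says that exactly $p$ lines have multiplicity at least $\gamma$.
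\end{proof}

\subsection{Proof of Proposition \ref{prop:set}}
\begin{proof}
Fix a competitor, and let $1,\dots,p$ be a topological order of $G$. Let $L$ be the group of vectors $c$ for which $H(\cdot+c)-H$ is constant. If $c\in L$, then $T_c=\tilde T_{c'}$ for some $c'$, so $T_c$ commutes with every map $\tilde T_{c''}$. We show by downward induction that $\R e_k\subseteq L$.

Suppose that $L$ contains the span $V$ of $e_{k+1},\dots,e_p$. A valid IV for $Y_k$ in $G$ gives $x,x'\in\cX$ with $d=\delta e_k$ and $\delta\ne0$. The maps $T_c$, $c\in V$, leave $F\circ\tilde T_{\tilde d}-F$ invariant, and they act transitively on each set on which $y_{[k]}$ is constant. Thus $F\{\tilde T_{\tilde d}(y)\}-F(y)$ depends only on $y_{[k]}$. Solving for $\tilde T_{\tilde d}(y)$ one coordinate at a time, we find that its first $k$ coordinates depend only on $y_{[k]}$, and that for $i>k$ its $i$th coordinate is $y_i$ plus a function of $y_{[i-1]}$. As $\tilde T_{\tilde d}$ is also a shear for a topological order of $\tilde G$, it is a shear for the order that lists $[k]$ in that way and then $k+1,\dots,p$. So is $T_d$, which acts on $y_{[k]}$ as a translation. Lemma \ref{lem:rigid} gives $\delta e_k\in L$. For any $u,u'$, the coordinates of $t\mapsto H(u+te_k)-H(u'+te_k)$ are then periodic members of $\cF$, hence constant. This says that $\R e_k\subseteq L$.

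Thus $L=\R^p$, and $H$ is additive, continuous and bijective. So $\tilde F=\bW^{-1}F$ for an invertible matrix $\bW$. For $x\in\cX$, the vectors $\bW^{-1}\{g(x)+\bve\}$ and $\tilde g(x)+\tilde\bve$ have the same law, so $\tilde g-\bW^{-1}g$ is constant on $\cX$ and $\iv_{\tilde G}(k)=J(\bW e_k)$. Conversely, for $\bW$ as in the statement, $(\bW^{-1}F,\bW^{-1}g,\bW^{-1}\bve)$ is a competitor. Finally, $J(w)$ is nonempty for at most $q$ lines $\R w$. Rescaling a column of $\bW$ rescales a coordinate of $\bW^{-1}F$, so each choice of lines yields at most one shear.
\end{proof}

\subsection{Proof of Theorem \ref{thm:faithful}}
\begin{proof}
We first adapt the peeling argument of \citet{li2023} and \citet{chen2024}. Take a competitor satisfying Assumption \ref{as:faith}. Suppose that $D\subsetneq[p]$ satisfies $\de_G(j)=\de_{\tilde G}(j)\subseteq D$ for all $j\in D$, as the empty set does. Choose $k\notin D$ with $\de_G(k)\subseteq D$. By Lemma \ref{lem:min}, the set $\Lambda=\{\ell:S_\ell\setminus D=\{k\}\}$ contains $\iv_G(k)$ and is therefore nonempty. Put $C=D\cap\bigcap_{\ell\in\Lambda}S_\ell$.

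The following holds in either graph. For $\ell\in\Lambda$, the index $k$ is minimal in $S_\ell$, so $X_\ell$ enters at $Y_k$. By Assumption \ref{as:faith}, $C$ contains all unmediated children of $k$. Hence all descendants of $k$ lie in $D$, so the valid IVs for $Y_k$ lie in $\Lambda$, and so $C$ consists of descendants of $k$. It follows that
\[
\de_G(k)=\bigcup_{j\in C}\overline{\de}_G(j)=\bigcup_{j\in C}\overline{\de}_{\tilde G}(j)=\de_{\tilde G}(k).
\]
We may thus add $k$ to $D$. By induction the ancestral relations agree, and by Lemma \ref{lem:min} so do the candidate IV sets.

Let $\prec$ be the ancestral order of $G$. Conditions (a$'$) and (b$'$) are conditions (i) and (ii) of Proposition \ref{prop:effects} for this order, and we have shown that $\tilde F$ is a shear for it. This proves sufficiency.

For necessity, we check that the two competitors constructed in the proof of Proposition \ref{prop:effects} satisfy Assumption \ref{as:faith}. Their ancestral relations are contained in those of $G$, and $\emptyset\ne\iv_{\tilde G}(k)\subseteq\ca_G(k)$ for all $k$. Let $Y_k$ be an unmediated parent of $Y_j$ in $G$, and take $\ell\in\iv_{\tilde G}(k)$. Assumption \ref{as:faith} for $G$ gives $j\in S_\ell$, and Lemma \ref{lem:min} for $\tilde G$ gives $j\in\de_{\tilde G}(k)$. The two ancestral orders therefore coincide. By Lemma \ref{lem:min}, Assumption \ref{as:faith} depends only on the ancestral order and the sets $S_\ell$, so it holds for the competitor.

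The last assertion follows from Lemma \ref{lem:rigid} and Proposition \ref{prop:res}(i).
\end{proof}

\subsection{Proof of Corollary \ref{cor:zou}}
\begin{proof}
Since $X_\ell\ind\bX_{-\ell}$, the relation $X_\ell\ind Y_j\mid\bX_{-\ell}$ implies $X_\ell\ind Y_j$. Hence (i) gives Assumption \ref{as:faith}.

Suppose that $|J(w)|\ge\gamma$ for some $w\in\cW_k^+\setminus\{e_k\}$, and choose $j\ne k$ with $w_j\ne0$. Then $Y_k$ is not a leaf; let $z$ be as in (ii). In the decomposition
\[
w_jg_k=g_j-(g_j-w_jg_k),
\]
the first term is a function of $\bX_{-\iv_G(k)}$ and the second is a function of $\bX_{-J(w)}$. Both $\iv_G(k)$ and $J(w)$ are subsets $\alpha$ of $\ca_G(k)$ with $|\alpha|\ge\gamma$, and for these independence gives $\E(z\mid\bX_{-\alpha})=0$. Thus $\E\{zg_k(\bX)\}=0$. Moreover, $Y_k-g_k(\bX)$ is a function of $\bve$ and $\bX_{-\ca_G(k)}$, and so is independent of $z$, which has mean zero. Hence $\E(zY_k)=0$, contradicting (ii). This proves (a$'$), and Theorem \ref{thm:faithful} gives the rest.
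\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
The construction uses an area-preserving map with a conserved quantity, of the kind found by \citet{quispel1988} and \citet{suris1989}. We verify the properties we need directly.

\begin{proof}
Let $b(t)=2\arctan(\frac12\sin t)$ and $\theta=2\pi\sqrt2$. The function $b$ is smooth, odd and $2\pi$-periodic, so its Fourier coefficients $b_n$ decay faster than any power and $b_0=0$. Since $|2n^2-s^2|\ge1$ for all integers $n\ne0$ and $s$, we have $|e^{in\theta}-1|\ge c/|n|$ for some $c>0$. Hence
\[
\phi(t)=\sum_{n\ne0}b_n\frac{e^{int}-1}{e^{in\theta}-1}
\]
is real, smooth and $2\pi$-periodic, with $\phi(0)=0$ and $\phi(t+\theta)-\phi(t)=b(t)$. Let $\bX$ be uniform on $\{0,1\}^5$, and set
\[
f(y)=(0,\phi(y_1))^\top,\qquad g_1(x)=2\pi(x_1+x_2)+\theta x_5,\qquad g_2(x)=2\pi(x_3+x_4)+\theta x_5.
\]
Each primary variable has two valid IVs and only $X_5$ is invalid, so Assumption \ref{as:valid} and (a) hold. The only leaf is $Y_2$, and $g_1(\bX)$ takes the values $0$, $2\pi$ and $\theta$, so (b) holds by Proposition \ref{prop:res}(ii).

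\emph{The first density.} Let $N$ be standard normal and $v_\sigma(t)=\var\phi(t+\sigma N)$. As $\sigma\to0$, $v_\sigma(t)/\sigma^2\to\phi'(t)^2$, which vanishes somewhere but not everywhere. Fix $\sigma>0$ for which $v_\sigma$ is not constant. Being continuous and $2\pi$-periodic, $v_\sigma$ cannot also have the period $\theta$, so $v_\sigma(t+\theta)\ne v_\sigma(t)$ for some $t$. Take independent errors $\ve_1\sim N(t,\sigma^2)$ and $\ve_2\sim N(0,1)$. Then $\var(Y_2\mid\bX)$ depends on $X_5$, which rules out $\tilde f_2\equiv0$. Every competitor therefore has $Y_1\to Y_2$, and Proposition \ref{prop:effects} shows that $f$ is identifiable.

\emph{The second density.} Put $\tilde f(y)=(\phi(y_2),0)^\top$ and $\tilde g=g$, and define
\[
V(y)=(y_1,\,y_2+b(y_1))^\top,\qquad U(y)=(y_1+b(y_2),\,y_2)^\top.
\]
If $x_5=0$, both $T_{g(x)}$ and $\tilde T_{g(x)}$ are the translation by $g(x)$. If $x_5=1$, they equal $V+g(x)$ and $U+g(x)$, respectively. It suffices to find a probability density with support $\R^2$ that is preserved by $S=U^{-1}\circ V$. Indeed, if $\bY^0$ has this density and is independent of $\bX$, then the errors $\bve=F(\bY^0)$ and $\tilde\bve=\tilde F(\bY^0)$ have densities with support $\R^2$, and the two models generate the same law.

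Consider
\[
Q_\pm(y)=\cos y_1+\cos y_2\pm\tfrac12\sin y_1\sin y_2=\cos y_1+\bigl(1+\tfrac14\sin^2y_1\bigr)^{1/2}\cos\bigl\{y_2\mp\tfrac12b(y_1)\bigr\}.
\]
The second expression gives $Q_+\circ V=Q_-$, and by symmetry $Q_+\circ U=Q_-$. Hence $Q_-\circ S=Q_-$, and the area-preserving homeomorphism $S$ permutes the connected components of $\{Q_-\ne0\}$.

We have $Q_-\le0$ whenever a coordinate lies in $\pi+2\pi\Z$, and $Q_-\ge0$ whenever a coordinate lies in $2\pi\Z$. So each component is bounded and contains a critical point of $Q_-$. At a critical point, $|\sin y_1|\le\frac12|\sin y_2|\le\frac14|\sin y_1|$. Both sines then vanish, and the point is fixed by $U$ and $V$. Thus $S$ maps each component onto itself and preserves the uniform distribution on it. There are countably many components, and their union is dense because $Q_-$ is analytic and not identically zero. Any mixture of these uniform distributions with positive weights has the required density.
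\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}
\begin{proof}
Conditioning on the training half and using Markov's inequality, we see that the empirical $L_2$ errors of the fitted regressions are $o_P(n^{-1/4})$. Also $\E\{(\bY-r_\ell)\bZ_\ell^\top\}=\bGamma_\ell$, and the summand has finite variance. The Cauchy--Schwarz inequality therefore gives $\hat\bGamma_\ell-\bGamma_\ell=o_P(\tau)$. Since $\bmeta\ind\bX$, we have $S_\ell=\{j:(\bGamma_\ell)_{jj}>0\}$. As $\kappa$ is locally Lipschitz, the following holds with probability tending to one: $\hat S_\ell=S_\ell$ for all $\ell$; $\hat C_\ell=J(w)$ if $\bGamma_\ell$ has column space $\R\bA w$; and $\hat C_\ell=\emptyset$ if $\bGamma_\ell$ has rank at least two. We work on this event.

We show by induction that $R_j=\overline{\de}_G(j)\subseteq D$ and $\widehat{\iv}(j)=\iv_G(j)$ for all $j\in D$. An eligible pair exists: take $k\notin D$ with $\de_G(k)\subseteq D$ and $\ell\in\iv_G(k)$. Let $(\ell,k)$ now be the chosen pair. The column space of $\bGamma_\ell$ is spanned by a vector $a$ with $a_k$-th coordinate normalized so that $e_k^\top a=1$, and with support $S_\ell\subseteq D\cup\{k\}$. Since $D$ contains no ancestor of $k$, the vector $w=(\bI_p-\bB^\top)a$ lies in $\cW_k$. Furthermore, $\hat C_\ell=J(w)$, $|J(w)|\ge\gamma_k$, and $X_\ell$ enters at $Y_k$.

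The set $S_\ell$ contains every unmediated child $j$ of $k$. Under Assumption \ref{as:faith} this is immediate. Under (a) we have $w=e_k$, and the $j$th entry of $a=\bA e_k$ is $\beta_{kj}\ne0$. Consequently $\de_G(k)\subseteq D$ and $R\supseteq\overline{\de}_G(k)$. A valid IV for $Y_k$ then also forms an eligible pair with $k$, and its set $R$ is contained in $\overline{\de}_G(k)$. By minimality, the chosen pair has $R=\overline{\de}_G(k)$. So $a$, and hence $w$, vanishes outside $\overline{\de}_G(k)$. Condition (a$'$), which also follows from (a), gives $w=e_k$. This completes the induction.

We now have $\hat a_k-a_k=\bP_k\hat\bSigma_ke_k/(\hat\bSigma_k)_{kk}$. For $\ell\in\iv_G(k)$, the vector $\bZ_\ell$ lies in $\R a_k$ almost surely, so $\bP_k\bZ_\ell=0$. With $\hat\bZ_\ell=\hat m-\hat r_\ell$,
\[
\bP_k\hat\bGamma_\ell e_k=\bP_k\hat\E_n\bigl[\{\bmeta+(r_\ell-\hat r_\ell)\}\{Z_{\ell k}+(\hat Z_{\ell k}-Z_{\ell k})\}\bigr].
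\]
Given the training half, the products $\bmeta(\hat Z_{\ell k}-Z_{\ell k})$ and $(r_\ell-\hat r_\ell)Z_{\ell k}$ have mean zero, because $\E(\bmeta\mid\bX)=0$ and $\E(Z_{\ell k}\mid\bX_{-\ell})=0$. Their second moments are $o_P(1)$ by the $L_4$ conditions, so their sample means are $o_P(n^{-1/2})$. The sample mean of the product of the two estimation errors is $o_P(n^{-1/2})$ by the Cauchy--Schwarz inequality. Hence $\hat\bA-\bA=\hat\E_n\bm\Psi+o_P(n^{-1/2})$.

The stated expansion follows from $(\hat\bB-\bB)^\top=\bA^{-1}(\hat\bA-\bA)\hat\bA^{-1}$, and the central limit theorem applies because $\bm\Psi$ has mean zero and finite variance. Finally, $\hat\bB-\bB=o_P(\tau)$ and $\tau\to0$, so $\hat{\mathcal E}=\mathcal E$ with probability tending to one.
\end{proof}

\end{document}
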